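\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\statement}[3]{\begin{gather}\tag{#1}\label{#2}\parbox{\dimexpr\linewidth-4em}{#3}\end{gather}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lie}{\mathfrak}
\newcommand{\Alg}{\mathfrak{A}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Convolution semigroups on Lie groups]{Injectivity versus extinction for convolution semigroups on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier transform of an infinitely divisible probability measure on $\RR^n$ has no zeros. We prove that the operator-valued analogue of this fact, the injectivity of the Fourier transforms of all convolution semigroups, holds on a connected nilpotent Lie group if and only if the group has step at most two. In every higher step, and on every connected Lie group of exponential growth, we construct a convolution semigroup of probability measures that annihilates a nonzero measure in finite time.
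\end{abstract}

\maketitle

\section{Introduction}

One of the first facts in the theory of infinitely divisible laws on $\RR^n$ is that their Fourier transforms never vanish. Such a law can therefore be \emph{cancelled} from a convolution identity, and the evolution equation of a L\'evy process has the \emph{backward uniqueness} property. One would like to know how much of this survives on a noncommutative group.

Let $G$ be a connected Lie group with Lie algebra $\lie g$. A \emph{convolution semigroup} on $G$ is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures such that $\mu_0=\delta_e$ and $\mu_{s+t}=\mu_s*\mu_t$. These are the marginal laws of L\'evy processes on $G$. On a simply connected nilpotent group every infinitely divisible law belongs to a convolution semigroup \cite{BM}, and much of classical limit theory has been carried over to this setting \cite{HS}.

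The Fourier transform of a finite measure $\sigma$ consists of the operators $\pi(\sigma)=\int_G\pi(x)\,d\sigma(x)$, where $\pi$ ranges over the irreducible unitary representations of $G$; see \cite{Si} for its use in the study of convolution semigroups. Already for a heat kernel on the Heisenberg group these operators are compact, so invertibility is too much to ask. The appropriate form of the absence of zeros is the following.
\statement{A}{st:A}{For every convolution semigroup $(\mu_t)$ on $G$ and every irreducible unitary representation $\pi$, all the operators $\pi(\mu_t)$ are injective.}
By direct integral decomposition, \eqref{st:A} gives injectivity on $L^2(G)$ as well. It also implies the cancellation law
\statement{B}{st:B}{If $(\mu_t)$ is a convolution semigroup on $G$ and $\sigma$ is a finite complex measure with $\mu_t*\sigma=0$ for some $t$, then $\sigma=0$.}
This in turn implies that a L\'evy process is determined by its late marginals:
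\statement{C}{st:C}{Two convolution semigroups on $G$ that agree for all sufficiently large $t$ agree for all $t$.}

Statement \eqref{st:A} is elementary when $G$ is abelian or compact, because then $\pi(\mu_t)$ is the exponential of a matrix. On any group, $\pi(\mu_t)$ is injective if its generator is bounded, normal or sectorial, which covers compound Poisson and symmetric semigroups. The Fourier transforms of Gaussian measures on the Heisenberg group were computed by Barczy and Pap \cite{BP}. In the direction of \eqref{st:B}, Garncarek \cite{Ga} showed that the algebra of compactly supported measures on a simply connected supersolvable group has no zero divisors. In the direction of \eqref{st:C}, Neuenschwander \cite{Ne} showed that two semigroups on a simply connected nilpotent group which agree at $t=1$ are equal if one of them is Gaussian, or if both are Poisson and one has a jump law determined by its moments. To our knowledge, none of \eqref{st:A}, \eqref{st:B}, \eqref{st:C} has been decided for any nonabelian simply connected nilpotent group, the Heisenberg group included.

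We settle the problem for all nilpotent groups. The answer depends on the step.

\begin{thm}\label{thm:main}
Let $G$ be a connected nilpotent Lie group. Each of the statements \eqref{st:A}, \eqref{st:B}, \eqref{st:C} holds if and only if $G$ has step at most two.
\end{thm}

The two implications are special cases of the next two theorems. No moment, symmetry or regularity assumption on the semigroup is made in the first.

\begin{thm}\label{thm:pos}
Let $G$ be a connected Lie group such that $\Ad(G)Y$ is bounded for every $Y\in[\lie g,\lie g]$. Then \eqref{st:A}, \eqref{st:B} and \eqref{st:C} hold. Moreover, a convolution semigroup on $G$ is determined by its values at any two positive times with irrational ratio.
\end{thm}

\begin{thm}\label{thm:neg}
Let $G$ be a connected Lie group. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ has exponential volume growth;
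\item $\lie g$ contains a nilpotent subalgebra of step at least three.
\end{enumerate}
Then there are a convolution semigroup $(\mu_t)$ and a finite measure $\sigma\neq0$ such that $\mu_1*\sigma=0$. In case \textup{(ii)} there are also two distinct convolution semigroups that agree for all $t\ge2$.
\end{thm}

Convolving $\sigma$ on the right with a suitable test function gives a nonzero smooth function, lying in every $L^p(G)$, which is annihilated by $\mu_1$. An exponential solvable group of polynomial growth is nilpotent, and a semisimple one is compact. Hence we also obtain the following.

\begin{cor}
Each of \eqref{st:A} and \eqref{st:B} holds on an exponential solvable Lie group if and only if it is nilpotent of step at most two, and on a connected semisimple Lie group if and only if it is compact.
\end{cor}

Theorem \ref{thm:pos} also applies to the plane motion group. We do not decide whether its hypothesis is necessary for all groups of polynomial growth; for instance, neither theorem applies to the motion group of $\RR^3$. A condition of the same kind appears in the classification of Choquet--Deny Lie groups by B\'enard and Frisch \cite{BF}.

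The proof of Theorem \ref{thm:pos} uses the classical method of logarithmic convexity \cite{AN,BT}. What makes it applicable is an estimate for the commutator of the symmetric and skew parts of an arbitrary L\'evy--Khintchine generator, in which the first-order terms cancel.

The proof of Theorem \ref{thm:neg} borrows from Pli\'s \cite{Pl} and Miller \cite{Mi} the idea of passing a solution through infinitely many modes, more and more strongly damped, in finite time. In their examples the coefficients change as the solution evolves, while our generator must be time-independent, translation-invariant and Markovian. We work in representations on $L^2(\RR)$ in which the drift acts by translations, so that position serves as a clock. Very small jumps then produce a rapidly varying damping far from the origin, and a finite measure of large jumps transfers the solution from one mode to the next.

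\subsection*{Structure of the paper}
Section \ref{s:prelim} recalls the form of the generators and reduces Theorem \ref{thm:neg} to two kinds of model groups. Theorem \ref{thm:pos} is proved in Section \ref{s:pos}. Section \ref{s:modes} introduces the amplitudes of the modes. They are used in Sections \ref{s:exp} and \ref{s:nil} to prove cases (i) and (ii) of Theorem \ref{thm:neg}, and are estimated in Section \ref{s:app}.

\subsection*{Notation}
We write $M(G)$ for the algebra of finite complex measures on $G$, and $\TT=\RR/2\pi\mathbb Z$. On $L^2(\RR)$ the variable is $s$, and we set $\partial=d/ds$ and $T_tf(s)=f(s-t)$. Functions are identified with multiplication operators. An operator $Q$ is \emph{left-supported} in a set $I$ if $Q=\mathbf 1_IQ$, and \emph{right-supported} in $I$ if $Q=Q\mathbf 1_I$. On a vector group, $\hat\sigma(\zeta)=\int e^{i\langle\zeta,v\rangle}\,d\sigma(v)$.

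\section{Generators and model groups}\label{s:prelim}

Fix a norm on $\lie g$ and a small ball $\lie b\subseteq\lie g$ centred at $0$. By Hunt's theorem \cite{Hu}, a convolution semigroup is determined by its generating functional $f\mapsto\frac{d}{dt}\big|_{t=0}\int f\,d\mu_t$. The generating functionals are exactly the maps sending $f$ to
\[
X_0f(e)+\sum_{i=1}^mX_i^2f(e)+\int_{\lie b}\big(f(\exp X)-f(e)-Xf(e)\big)\,d\nu(X)+\int_G(f-f(e))\,d\beta,
\]
where $X_i\in\lie g$, the measures $\nu$ and $\beta$ are positive, $\int|X|^2\,d\nu<\infty$, and $\beta$ is finite. If $\int|X|\,d\nu<\infty$, the term $Xf(e)$ can be absorbed into $X_0f(e)$.

\begin{prp}[Duflo \cite{Du}]\label{prp:core}
For every unitary representation $\pi$, the generator of the contraction semigroup $\pi(\mu_t)$ is the closure of the operator
\[
d\pi(X_0)+\sum_{i=1}^m d\pi(X_i)^2+\int_{\lie b}\big(\pi(\exp X)-1-d\pi(X)\big)\,d\nu(X)+\pi(\beta)-\beta(G)
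\]
defined on the smooth vectors of $\pi$.
\end{prp}

The cited theorem covers compactly supported functionals, in particular the case $\beta=0$. The measure $\beta$ only adds a bounded perturbation.

We now describe the model groups. Let $\tau\in\CC$ with $\re\tau=1$. Let $V$ be a vector group whose dual $V^*$ is identified with $\RR$ if $\tau=1$, and with $\CC$ otherwise. Let $H_\tau=\exp(\RR X)\ltimes V$, where the transpose of the action of $\exp(tX)$ is multiplication by $e^{-\tau t}$ on $V^*$.

Let $F$ be the free nilpotent Lie group of step three on two generators $X,Y$. Its Lie algebra has the basis
\[
X,\quad Y,\quad U=[X,Y],\quad Z=[X,U],\quad Z'=[Y,U].
\]
We parametrise the characters of its centre by $(\lambda,\lambda')\in\RR^2$, with $Z\mapsto i\lambda$ and $Z'\mapsto i\lambda'$.

\begin{lem}\label{lem:models}
In case \textup{(i)} of Theorem \ref{thm:neg} there is an injective continuous homomorphism $H_\tau\to G$ for some $\tau$. In case \textup{(ii)} there is a continuous homomorphism $F\to G$ whose kernel is central and is annihilated by the character $(1,1)$.
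\end{lem}
\begin{proof}
(i). By \cite{Gu,Je}, some $\ad X$ has an eigenvalue with nonzero real part. After rescaling $X$, the largest real part of an eigenvalue of $-\ad X$ is $1$. Let $Y$ be a corresponding eigenvector, chosen real if the eigenvalue is real. Then $[Y,\bar Y]=0$, since $2$ is not an eigenvalue. So $X$ and the real and imaginary parts of $Y$ span the Lie algebra of some $H_\tau$. The resulting homomorphism is injective, because $H_\tau$ has trivial centre.

(ii). Let $\lie h$ be a nilpotent subalgebra of step at least three and of minimal dimension. There are $X,Y\in\lie h$ with $[X,[X,Y]]\ne0$; otherwise the triple bracket would be alternating, hence zero by the Jacobi identity. By minimality $X$ and $Y$ generate $\lie h$.

For each $X'\in\lie h$ the subalgebra $\RR X'+[\lie h,\lie h]$ is proper, so it has step at most two. Hence $[X',[X',U]]=0$, where $U=[X,Y]$. Polarisation gives $[X,[Y,U]]=-[Y,[X,U]]$, while the Jacobi identity gives $[X,[Y,U]]=[Y,[X,U]]$. Thus all brackets of length four vanish, and we obtain a homomorphism $F\to G$ whose image has step three.

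Its kernel does not contain the centre of $F$. A normal subgroup with a noncentral element does contain the centre, as one sees by taking commutators once or twice. So the kernel is a proper closed subgroup of the centre, and some nontrivial character annihilates it. The automorphisms of $F$ induced by $\mathrm{SL}_2(\RR)$ act transitively on the nontrivial characters, so we may take this character to be $(1,1)$.
\end{proof}

A continuous homomorphism of connected Lie groups carries convolution semigroups to convolution semigroups, and an injective one is injective on finite measures. Hence it suffices to prove Theorem \ref{thm:neg} for $H_\tau$ and for $F$, with one proviso. On $F$, a representation with central character $(1,1)$ must detect both $\sigma$ and the difference between the two semigroups.

Positivity of the L\'evy measures will come from the following observation.

\begin{lem}\label{lem:major}
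For every Schwartz function $y$ on $\RR^d$ there is $p\in L^1(\RR^d)$ such that $p\ge|y|$ and $\hat p(\zeta)=0$ for $|\zeta|\ge1/2$.
\end{lem}
\begin{proof}
Convolve $(1+|v|)^{-d-1}$ with a probability density whose Fourier transform vanishes for $|\zeta|\ge1/2$. The result is at least $c(1+|v|)^{-d-1}$ for some $c>0$. Take a large multiple of it.
\end{proof}

\section{Groups with bounded commutators}\label{s:pos}

In this section $\pi$ is a unitary representation such that
\begin{equation}\label{eq:bdd}
\|d\pi(Y)\|\le C|Y|\qquad\text{for all }Y\in[\lie g,\lie g].
\end{equation}
We write $X$ for $d\pi(X)$ and $e^X$ for $\pi(\exp X)$. Constants may depend on $\pi$ and on the semigroup. On smooth vectors the generator of $\pi(\mu_t)$ is $A=K-S+B$, where $B$ is bounded and
\[
K=X_0+\int_{\lie b}\Big(\frac{e^X-e^{-X}}2-X\Big)d\nu,\qquad
S=-\sum_{i=1}^mX_i^2+\int_{\lie b}\Big(1-\frac{e^X+e^{-X}}2\Big)d\nu.
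\]
The integrals converge in the Fr\'echet space of smooth vectors. The operator $K$ is skew-symmetric, $S$ is symmetric, and
\[
\langle Sv,v\rangle=\sum_{i=1}^m\|X_iv\|^2+\frac12\int_{\lie b}\|(e^X-1)v\|^2\,d\nu(X).
\]
Set $\|v\|_S^2=\langle Sv,v\rangle+\|v\|^2$.

\begin{lem}\label{lem:comm}
For all smooth vectors $v$ we have $|\re\langle Sv,Kv\rangle|\le C\|v\|_S^2$.
\end{lem}
\begin{proof}
Let $X\in\lie b$ and $Y\in\lie g$. Since $[Y,e^{\pm X}]=(Y-e^{\pm\ad X}Y)e^{\pm X}$, assumption \eqref{eq:bdd} gives
\begin{equation}\label{eq:first}
[Y,e^{\pm X}]=\mp[X,Y]e^{\pm X}+O(|X|^2|Y|)
\end{equation}
in operator norm. Consequently
\[
\Big[Y,\frac{e^X-e^{-X}}2-X\Big]=[X,Y]\Big(1-\frac{e^X+e^{-X}}2\Big)+O(|X|^2|Y|).
\]
Applied to $v$, the right-hand side has norm at most
\[
C|Y|\big(|X|\,\|(e^X-1)v\|+|X|^2\|v\|\big).
\]
We integrate in $X$ and use the Cauchy--Schwarz inequality. As $[Y,X_0]$ is bounded, we obtain
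\begin{equation}\label{eq:YK}
\|[Y,K]v\|\le C|Y|\,\|v\|_S.
\end{equation}

Now let $Y\in\lie b$. By \eqref{eq:first} we have $\|[X,e^Y]\|\le C|X||Y|$, and hence $\|[e^X,e^Y]\|\le C|X||Y|$. Therefore $\|e^Yv\|_S\le C\|v\|_S$. From \eqref{eq:YK} and the identity $[e^Y,K]=\int_0^1e^{(1-r)Y}[Y,K]e^{rY}\,dr$ we get
\begin{equation}\label{eq:eYK}
\|[e^Y,K]v\|\le C|Y|\,\|v\|_S.
\end{equation}
Finally, since $K$ is skew-symmetric,
\[
\re\langle Sv,Kv\rangle=\sum_{i=1}^m\re\langle X_iv,[X_i,K]v\rangle+\frac12\int_{\lie b}\re\langle(e^Y-1)v,[e^Y,K]v\rangle\,d\nu(Y).
\]
The claim follows from \eqref{eq:YK}, \eqref{eq:eYK} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{prp}\label{prp:inj}
Under assumption \eqref{eq:bdd}, the operator $\pi(\mu_t)$ is injective for all $t$.
\end{prp}
\begin{proof}
For smooth $v$, Lemma \ref{lem:comm} gives
\[
\|Sv\|^2=\re\langle Sv,Kv+Bv-Av\rangle\le C\|Sv\|(\|Av\|+\|v\|)+C\|v\|^2.
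\]
So $\|Sv\|+\|Kv\|\le C(\|Av\|+\|v\|)$. By Proposition \ref{prp:core}, $S$ and $K$ extend continuously to the domain of $A$ with its graph norm. Their symmetry properties and Lemma \ref{lem:comm} persist there.

Let $v\ne0$ belong to the domain of $A$, and put $u(t)=\pi(\mu_t)v$. Then $u$ is $C^1$, and it is continuous in the graph norm. Hence $\langle Su,u\rangle$ has derivative $2\re\langle Su,u'\rangle$. As long as $u\ne0$, put $q=\langle Su,u\rangle/\|u\|^2$ and $w=Su-qu$. Then $w\perp u$, and
\[
\tfrac12\|u\|^2q'=\re\langle w,u'\rangle=-\|w\|^2+\re\langle Su,Ku\rangle+\re\langle w,Bu\rangle\le C(1+q)\|u\|^2.
\]
Thus $1+q(t)\le e^{Ct}(1+q(0))$. Since $(\log\|u\|)'\ge-q-\|B\|$, the vector $u$ cannot reach $0$ in finite time.

If $v$ is arbitrary and $\pi(\mu_t)v=0$, then $\pi(\mu_t)$ also annihilates $(1-A)^{-1}v$, which lies in the domain of $A$. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
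The restriction of $\Ad(G)$ to $[\lie g,\lie g]$ is a bounded group, so it preserves an inner product. If $(Y_i)$ is an orthonormal basis, then $\sum Y_i^2$ is central in the enveloping algebra. It therefore acts as a scalar in every irreducible unitary representation \cite{Se}. This gives \eqref{eq:bdd}, and \eqref{st:A} follows from Proposition \ref{prp:inj}. Irreducible representations separate finite measures, so \eqref{st:B} holds too.

Given two convolution semigroups, the set of times at which they agree is closed and stable under sums. By \eqref{st:B} it is also stable under nonnegative differences. If it contains two positive numbers with irrational ratio, it is therefore all of $[0,\infty)$. This proves the last assertion and \eqref{st:C}.
\end{proof}

\section{A chain of modes}\label{s:modes}

Both counterexamples use the same data. Fix smooth functions $\varphi,\chi,\rho$ with values in $[0,1]$ as follows.
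\begin{itemize}
\item $\varphi$ is defined on $\TT$, is supported in $|\alpha|\le10^{-3}$, and equals $1$ for $|\alpha|\le10^{-3}/2$.
\item $\chi$ has compact support in $(-1,\pi+1)$ and equals $1$ on $[-0.9,\pi+0.9]$.
\item $\rho$ equals $1$ on $(-\infty,-1.1]$ and $0$ on $[-1,\infty)$.
\end{itemize}
Choose $k_0$ so that every point of $\TT$ is within $10^{-3}/4$ of one of $10,20,\dots,10k_0$. Put $\delta=10^{-3}/(40k_0)$.

The indices $k,k'$ range over $1,\dots,k_0$. The indices $j,l,m$ range over the integers $\ge j_0$, where $j_0$ is large; terms involving a smaller index are omitted. Set
\begin{gather*}
\omega_j=j^2,\qquad M_j=j^4,\qquad R_j=\sum_{l\le j}M_l,\qquad b_{jk}=10k/\omega_j,\\
t_j=\sum_{l<j}\pi/\omega_l,\qquad t_\infty=\lim_j t_j,\qquad a_j=\exp\Big(-\sum_{l<j}\pi R_l/\omega_l\Big).
\end{gather*}
In terms of the variable $x_j=\omega_j(s-t_j)$, define
\[
I_j=\{s:-1\le x_j\le\pi+1\},\qquad \chi_j=\chi(x_j),\qquad\rho_j=\rho(x_j).
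\]
Write $\chi_j'=\chi_j^-+\chi_j^+$, where $\chi_j^-$ is supported in $-1\le x_j\le-0.9$ and $\chi_j^+$ in $\pi+0.9\le x_j\le\pi+1$.

By taking $j_0$ large, we can place all the intervals $I_j+[0,b_{jk_0}]$ in any prescribed interval $(-s_0,s_0)$ with $0<s_0\le1/2$. We may also assume that $\omega_{j+1}\le2\omega_j$, which has the following consequences.
\begin{itemize}
\item $I_j\subseteq(-\infty,t_{j+2})$, and $I_j$ meets $I_l$ only if $|j-l|\le1$.
\item $\chi_{j\pm1}=1$ on $\supp\chi_j^\pm$.
\item $\rho_l=1$ on $(-\infty,\max I_j]$ if $l\ge j+2$.
\end{itemize}

Suppose we are given smooth $\TT$-valued functions $\Psi_j$ of $s\in[-s_0,s_0]$ and smooth complex functions $d_{jk}$ of $s\in I_j$. Each may also depend on a bounded number of parameters, ranging over fixed compact intervals or over $\TT$. We assume that their derivatives of each order grow at most polynomially in $j$, and that
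\begin{equation}\label{eq:adm}
|\partial_s\Psi_j/\omega_j-1|\le\delta,\qquad -1-2M_{j+1}(1-\rho_{j+1})\le\re d_{jk}\le1.
\end{equation}
Define $\varphi_{jk}=\varphi(\Psi_j(t_j+b_{jk}))$, which does not depend on $s$, and $\Phi_j=\sum_k\varphi_{jk}^2$. For $s\in I_j$ put
\begin{equation}\label{eq:g}
g_{jk}(s)=a_j\exp\int_{t_j}^s\big(-R_j+M_je^{i\Psi_j(r+b_{jk})}+d_{jk}(r)\big)\,dr.
\end{equation}
Finally, set
\[
h_{jk}=\chi_j\varphi_{jk}g_{jk},\qquad e^\pm_{jk}=\chi_j^\pm\varphi_{jk}g_{jk},\qquad
c^\pm_{jkk'}=\frac{e^\pm_{jk}\,\varphi_{j\pm1,k'}}{\Phi_{j\pm1}\,g_{j\pm1,k'}}.
\]
The $h_{jk}$ are the amplitudes of the $j$th mode; we use $k_0$ copies of it so that at least one has the right phase. The $e^\pm_{jk}$ are the errors caused by cutting the mode off. The $c^\pm_{jkk'}$ are the coefficients needed to cancel these errors by means of the adjacent modes.

\begin{prp}\label{prp:modes}
We have $\Phi_j\ge1$. For every $r$, the $C^r$ norms of $h_{jk}$, $e^\pm_{jk}$ and $c^\pm_{jkk'}$, in all variables, are $O(e^{-j^2/6})$.
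\end{prp}

The proof is in Section \ref{s:app}.

\section{Groups of exponential growth}\label{s:exp}

On $H_\tau$ the damping is a multiplication operator, and the construction is explicit.

\begin{prp}
On $H_\tau$ there are a convolution semigroup $(\mu_t)$ and a finite measure $\sigma\ne0$ with $\mu_1*\sigma=0$.
\end{prp}
\begin{proof}
By Mackey's theory \cite[Chapter 6]{Fo}, every irreducible representation that is nontrivial on $V$ is equivalent to one of the following representations $\pi_\xi$ on $L^2(\RR)$, where $\xi\in V^*$ and $|\xi|=1$:
\[
\pi_\xi(\exp tX)=T_t,\qquad \pi_\xi(z)=\hat z(e^{\tau s}\xi)\quad\text{for }z\in M(V).
\]
Let $\Xi=\{1\}$ if $V^*=\RR$, and let $\Xi$ be a closed arc around $1$ otherwise. Take $\Xi$ and $s_0$ so small that $|\re(\tau e^{\tau s}\xi)-1|\le\delta$ and $|e^{\tau s}\xi-1|\le1/4$ for $|s|\le s_0$ and $\xi\in\Xi$. Put
\[
n_j=j^2,\qquad n_{jk}=n_j+b_{jk},\qquad \Delta_j=e^{\tau n_j}\{\zeta\in V^*:|\zeta-1|\le1/2\}.
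\]
The map $(s,\xi)\mapsto e^{\tau s}\xi$ gives coordinates on $V^*\setminus\{0\}$. Hence a smooth function $f(s,\xi)$ supported in $|s-n_j|\le s_0$ equals $\pi_\xi(z)$ on $\Xi$ for some $z\in L^1(V)$ such that
\begin{equation}\label{eq:z}
\supp\hat z\subseteq\Delta_j,\qquad\|z\|_1\le C\|f\|_{C^2}.
\end{equation}
Conjugation by $\exp(n_jX)$ shows that $C$ is independent of $j$.

\emph{The small jumps.} Let $u$ be the Fourier transform of a Schwartz probability density on $V$, chosen so that $u$ has compact support. Define probability measures $\gamma_l$ on $V$ by
\[
\hat\gamma_l(\zeta)=\exp\big(i\omega_l\re(e^{-\tau n_l}\zeta)\big)\,u(l^{-10}e^{-n_l}\zeta).
\]
The measure $\sum M_l\gamma_l$ has finite first moment. So $X+\sum M_l(\gamma_l-\delta_e)$ is a generating functional. In $\pi_\xi$ it acts on $C_c^\infty(\RR)$ as
\[
A=-\partial+d(e^{\tau s}\xi),\qquad d=\sum_l M_l(\hat\gamma_l-1).
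\]
Consider the point $\zeta=e^{\tau(n_j+s)}\xi$, with $|s|\le s_0$, and put $\Psi_j(s)=\omega_j\re(e^{\tau s}\xi)$. If $j_0$ is large, then $\hat\gamma_l(\zeta)=0$ for $l<j$. Moreover $\hat\gamma_j(\zeta)=e^{i\Psi_j(s)}+O(j^{-10})$, and $\hat\gamma_l(\zeta)=1+O(l^2e^{j^2-l^2})$ for $l>j$. Therefore
\[
d(e^{\tau(n_{jk}+s)}\xi)=-R_j+M_je^{i\Psi_j(s+b_{jk})}+d_{jk}(s)\qquad(s\in I_j),
\]
where $|d_{jk}|\le1$. The derivatives of $\Psi_j$ and $d_{jk}$ grow polynomially in $j$, so Proposition \ref{prp:modes} applies.

\emph{The solution.} Define
\[
W=\sum_{j,k}T_{n_{jk}}h_{jk},\qquad B=\sum_{j,k,k',\pm}T_{n_{jk}}\,c^\pm_{jkk'}\,T_{-n_{j\pm1,k'}}.
\]
By \eqref{eq:g},
\[
AT_{n_{jk}}h_{jk}+T_{n_{jk}}h_{jk}\partial=-T_{n_{jk}}(e^-_{jk}+e^+_{jk}).
\]
The intervals $n_{jk}+I_j$ are pairwise disjoint. Hence $BW$ is the sum of all the operators $T_{n_{jk}}e^\pm_{jk}$, except those containing $e^-_{j_0k}$, and these vanish on $L^2(0,\infty)$. We sum over $j,k$ and use Proposition \ref{prp:modes}. For $f\in C_c^\infty(0,\infty)$ we find that $Wf$ lies in the domain of the closure of $A$, and that
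\begin{equation}\label{eq:exact}
(A+B)Wf=-W\partial f.
\end{equation}

\emph{Positivity.} By \eqref{eq:z}, each summand of $B$ has the form $T_t\pi_\xi(z)$, where $\supp\hat z\subseteq\Delta_m$, $m=j\pm1$, and $\|z\|_1=O(e^{-j^2/6})$. The product $\pi_\xi(z)W$ depends only on the restriction of $\hat z$ to $\bigcup_l\Delta_l$. This union does not meet $-\Delta_m$, so we may replace $z$ by $2\re z$.

Let $y$ be a real Schwartz function with $\hat y=1$ for $1/2\le|\zeta|\le3/2$, and let $p$ be given by Lemma \ref{lem:major}. Let $y_l$ and $p_l$ have Fourier transforms $\hat y(e^{-n_l}\zeta)$ and $\hat p(e^{-n_l}\zeta)$. Put
\[
z_+=z+|z|*p_m*\prod_{l<m}(\delta_0+p_l-y_l),
\]
where the product is a convolution. Each factor of the product is at least $\delta_0$, and $|z|=|z*y_m|\le|z|*p_m$. Hence $z_+\ge0$. The Fourier transform of $z_+-z$ vanishes on every $\Delta_l$, and $\|z_+\|_1\le C^m\|z\|_1$.

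Since $\sum C^je^{-j^2/6}<\infty$, the measures $\delta_{\exp tX}*z_+$ add up to a finite positive measure $\beta$. It satisfies $\pi_\xi(\beta)W=BW$ for $\xi\in\Xi$.

\emph{Conclusion.} Let $(\mu_t)$ have generating functional $X+\sum M_l(\gamma_l-\delta_e)+\beta-\|\beta\|\delta_e$. By \eqref{eq:exact} and Proposition \ref{prp:core},
\[
\pi_\xi(\mu_t)Wf=e^{-t\|\beta\|}WT_tf\qquad(\xi\in\Xi,\ f\in L^2(0,\infty)).
\]
This vanishes for $t=1$. By \eqref{eq:z} there is a finite measure $w$ with $\pi_\xi(w)=W$ on $\Xi$. Let $\sigma=w*z_0$, where $z_0\ne0$ is a Schwartz function on $V$ and $\hat z_0$ is supported in $\{e^{\tau s}\xi:0<s<t_\infty,\ \xi\in\Xi\}$. Every irreducible representation annihilates $\mu_1*\sigma$, so $\mu_1*\sigma=0$. On the other hand $\|Wf\|^2=\int\sum|h_{jk}|^2|f|^2$, so $W$ is injective on $L^2(0,t_\infty)$. Hence $\sigma\ne0$.
\end{proof}

\section{The free nilpotent group of step three}\label{s:nil}

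For $\xi=(\lambda,\lambda',c)\in\RR^3$ with $\lambda\neq0$, put $\kappa=\lambda'/\lambda$ and define a representation $\pi_\xi$ of $F$ on $L^2(\RR)$ by
\[
d\pi_\xi(X)=-\partial,\qquad d\pi_\xi(Y)=-\kappa\partial+i(\lambda s^2/2+c).
\]
Then $U,Z,Z'$ act as $-i\lambda s$, $i\lambda$, $i\lambda'$. Up to equivalence, these are all the irreducible unitary representations in which $Z$ acts nontrivially \cite{Di}.

Let $\Lambda=[1-\delta,1+\delta]^2$ and $\Xi=\Lambda\times\RR$, so that $0<\kappa<2$ on $\Xi$. Our small jumps will be in the direction $Y$. They move $s$ slightly forward, so the identities of the previous section now hold only approximately and have to be corrected.

\subsection{An algebra of operators}
Let $\Alg$ be the algebra of families $(\pi_\xi(\sigma))_{\xi\in\Xi}$, where $\sigma\in M(F)$. We give it the quotient norm. It is a Banach algebra, and its norm dominates the operator norm for each $\xi$.

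Measures on the centre show that $\Alg$ contains the smooth functions on $\Lambda$. Measures on the abelian subgroup generated by $U,Z,Z'$ show that it contains every smooth function $f$ on $\RR\times\Lambda$ supported where $s$ lies in a compact interval $I$, with $\|f\|\le C_I\|f\|_{C^2}$.

\begin{lem}\label{lem:positive}
Every element of $\Alg$ is represented by a positive measure, which can be taken larger than any prescribed finite positive measure $\beta'$.
\end{lem}
\begin{proof}
Take any representative, convolve it with a central Schwartz function whose Fourier transform is $1$ on $\Lambda$ and $0$ on $-\Lambda$, and take twice the real part. This gives a real representative $\beta_0$.

Let $y$ be a real Schwartz function on $\exp\RR Z$ with $\hat y=1$ on $[1-\delta,1+\delta]$, and let $p$ be given by Lemma \ref{lem:major}. The measure $\delta_e+p-y$ is at least $\delta_e$ and represents $0$. So $\beta_0+(|\beta_0|+\beta')*(\delta_e+p-y)$ has the required properties.
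\end{proof}

The elements $T_t=\pi_\xi(\exp tX)$ and $J(r)=\pi_\xi(\exp rY)$ of $\Alg$ have norm $1$. Explicitly,
\[
J(r)f(s)=\exp\Big(i\int_0^r\big(\lambda(s-\kappa r')^2/2+c\big)\,dr'\Big)f(s-\kappa r).
\]
Hence $fJ(r)=J(r)f(\cdot+\kappa r)$ for every function $f$, and
\begin{equation}\label{eq:rel}
J(r)T_t=T_tJ(r)\,e^{i\lambda rt(s+(t+\kappa r)/2)},\qquad[\partial,J(r)]=J(r)\,i\lambda r(s+\kappa r/2).
\end{equation}

Take $s_0=1/2$ in Section \ref{s:modes}. We shall choose a rapidly decreasing sequence $\epsilon=(\epsilon_l)$ of positive numbers. Put
\[
n_j=\omega_j/\epsilon_j,\qquad n_{jk}=n_j+b_{jk},\qquad J_j=J(\epsilon_j),\qquad\Theta_j=e^{i\lambda\omega_jn_j/2}J_j.
\]
The $J_l$ and $\Theta_l$ are images of commuting elements of $F$. We always require that $n_{j_0}\ge10$, that $n_{j+1}\ge n_j+10$, and that
\begin{equation}\label{eq:standing}
2\epsilon_l<\operatorname{dist}(\supp\rho_l,\supp\chi_l),\qquad M_l\epsilon_l(1+\|\rho_l'\|_\infty)\le2^{-l}.
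\end{equation}

Consider a family $(Q_j)$ in $\Alg$ that depends on $\epsilon$. We call it \emph{negligible}, and write $Q_j\approx0$, if the following holds for every sequence of positive numbers $\eta_j$: we have $\|Q_j\|\le\eta_j$ for all $j$, provided that each $\epsilon_l$ is small enough in terms of $l$ and the preceding terms of $\epsilon$. Finite sums of negligible families are negligible. So are their products with families whose norms have bounds depending on $j$ but not on $\epsilon$. Finitely many requirements of this kind can be met simultaneously.

A \emph{symbol} is a smooth function $a$ of $s$, of $(\lambda,\lambda')\in\Lambda$, and of finitely many angles $\theta_l,\vartheta_l\in\TT$, with compact support in $s$. Symbols never depend on $\epsilon$. Expand $a$ in a Fourier series in the angles. Replace $e^{i\theta_l}$ by $\Theta_l$ and $e^{i\vartheta_l}$ by $J_l$, and place the Fourier coefficients on the right. This defines an element $\Op(a)\in\Alg$, which is right-supported in the $s$-support of $a$. Its norm is bounded by a constant times a $C^r$ norm of $a$, uniformly in $\epsilon$.

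Below, the $j$th member of any family of symbols involves only angles whose index is within $2$ of $j$. For such families,
\begin{equation}\label{eq:calc}
\Op(a)\Op(a')\approx\Op(aa'),\qquad[\partial,\Op(a)]\approx\Op(\partial_sa).
\end{equation}
Indeed, $\|f(\cdot+\kappa r)-f\|$ is at most $2\|f\|$ and tends to $0$ with $r$. By this, \eqref{eq:rel} and dominated convergence in the Fourier series, both differences tend to $0$ with the finitely many $\epsilon_l$ involved.

Fix $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For a tuple $q=(q_k)$ of symbols supported in $I_j$, set
\[
P_j(q)=\sum_kT_{n_{jk}}\psi\Op(q_k),\qquad P_j'(q)=\sum_k\Op(q_k)T_{-n_{jk}}.
\]
Put $\Psi_j(s)=\lambda\omega_js+\theta_j$.

\begin{lem}\label{lem:calc}
For tuples $q,q'$ of symbols supported in $I_j$,
\begin{align*}
[\partial,P_j(q)]&\approx P_j(\partial_sq),& J_jP_j(q)&\approx P_j\big((e^{i\Psi_j(s+b_{jk})}q_k)_k\big),\\
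J_{j+1}P_j(q)&\approx P_j(e^{i\vartheta_{j+1}}q),& P'_j(q')P_j(q)&\approx\Op\Big(\sum_kq'_kq_k\Big).
\end{align*}
\end{lem}
\begin{proof}
The first relation follows from \eqref{eq:calc}, since $\psi'q_k=0$. For the second, \eqref{eq:rel} gives
\[
J_jT_{n_{jk}}=T_{n_{jk}}\Theta_j\,e^{i\lambda\omega_j(s+b)}\,e^{i\lambda\epsilon_j(bs+b^2/2+\kappa(\omega_j+\epsilon_jb)/2)},\qquad b=b_{jk}.
\]
The last factor tends to $1$ in $C^2$ on $\supp\psi$ as $\epsilon_j\to0$, and we apply \eqref{eq:calc}. For the third, note that
\begin{equation}\label{eq:cont}
\|[J(r),T_tf]\|\to0\quad\text{as }r\to0
\end{equation}
for fixed $t$ and a fixed compactly supported smooth function $f$, again by \eqref{eq:rel}. So it suffices to take $\epsilon_{j+1}$ small in terms of $n_j$.

In the fourth relation, the diagonal terms are handled by \eqref{eq:calc}. The other terms have the form $\Op(q'_{k'})T_b\psi\Op(q_k)$ with $|b|\ge10/\omega_j$. By \eqref{eq:calc} we may replace $\psi$ by a function equal to $1$ on $I_j$ and supported within $1/\omega_j$ of it. Since $I_j$ has length less than $6/\omega_j$, the term then vanishes.
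\end{proof}

\subsection{The intertwining operator}
We apply Section \ref{s:modes} with the above $\Psi_j$ and with
\[
d_{jk}=M_{j+1}(e^{i\vartheta_{j+1}}-1)(1-\rho_{j+1}).
\]
These satisfy \eqref{eq:adm} and the derivative bounds. Write $h_j=(h_{jk})_k$ and $e_j^\pm=(e^\pm_{jk})_k$. Define
\[
\Gamma_j=\sum_{l<j}\frac{M_lJ_l}{i\lambda\epsilon_ln_j},\qquad W_j=(1+\Gamma_j)P_j(h_j),\qquad W=\sum_jW_j.
\]
The factor $1+\Gamma_j$ will remove the earlier jumps, which oscillate rapidly near $n_j$. The family $\Gamma_j$ is negligible, and we require $\|\Gamma_j\|\le1$. Then the series for $W$ converges in $\Alg$ by Proposition \ref{prp:modes}.

The operator $W_j$ is right-supported in $I_j$ and left-supported in $[n_j-2,n_j+4]$. It depends only on the $\epsilon_l$ with $l\le j+1$, and $[\partial,W_j]\in\Alg$.

We want $W$ to intertwine the generator with $-\partial+\sum M_l(J_l-1)\rho_l$, an operator that moves supports to the right. The defect of $W_j$ is
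\[
E_j=-[\partial,W_j]+\sum_lM_l\big((J_l-1)W_j-W_j(J_l-1)\rho_l\big).
\]

\begin{lem}\label{lem:defect}
We have $E_j\approx-P_j(e_j^-+e_j^+)$.
\end{lem}
\begin{proof}
Let $l\ge j+2$. The operator $W_j(J_l-1)$ is right-supported in $(-\infty,\max I_j]$, where $\rho_l=1$. So the $l$th term of the sum equals $M_l[J_l,W_j]$. By \eqref{eq:cont}, for any prescribed $\eta_j\le1$ we can take $\epsilon_l$ so small that
\begin{equation}\label{eq:tail}
M_l\|[J_l,W_j]\|\le2^{-l}\eta_j\qquad\text{for all }j\le l-2.
\end{equation}
The sum of these terms therefore converges and is negligible.

Let $l\le j$. Then $W_j(J_l-1)\rho_l=0$ by \eqref{eq:standing}. Write $P=P_j(h_j)$ and $V_j=\sum_{l<j}M_lJ_l$. We have
\[
-[\partial,W_j]+V_jW_j=-(1+\Gamma_j)[\partial,P]+(V_j-[\partial,\Gamma_j])P+V_j\Gamma_jP.
\]
By \eqref{eq:rel},
\[
(V_j-[\partial,\Gamma_j])T_{n_{jk}}\psi=-\frac1{n_j}\sum_{l<j}M_lJ_lT_{n_{jk}}(s+b_{jk}+\kappa\epsilon_l/2)\psi\approx0.
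\]
Hence $-[\partial,W_j]+V_jW_j\approx-[\partial,P]$. Collecting the remaining terms, we get
\[
E_j\approx-[\partial,P]-R_jP+M_jJ_jP+M_{j+1}\big((J_{j+1}-1)P-P(J_{j+1}-1)\psi\rho_{j+1}\big).
\]
Here $\psi$ could be inserted because $P(J_{j+1}-1)$ is right-supported in $[-1,1]$. By Lemma \ref{lem:calc} and \eqref{eq:calc}, it follows that $E_j\approx P_j(q)$, where
\[
q_k=\big(-\partial_s-R_j+M_je^{i\Psi_j(s+b_{jk})}+d_{jk}\big)h_{jk}.
\]
By \eqref{eq:g} this equals $-e^-_{jk}-e^+_{jk}$.
\end{proof}

Next we cancel the defects exactly. Write $Q\equiv Q'$ if $Q$ and $Q'$ agree on $L^2(0,\infty)$ for all $\xi\in\Xi$.

\begin{lem}\label{lem:B}
The sequence $\epsilon$ can be chosen so that \eqref{eq:tail} holds, $\sum\|E_j\|<\infty$, and $W$ is injective on $L^2(0,t_\infty)$ for every $\xi\in\Xi$. Moreover, it can be chosen so that there is $B\in\Alg$, left-supported in $[0,\infty)$, with
\[
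\sum_jE_j+BW\equiv0.
\]
\end{lem}
\begin{proof}
Summability follows from Lemma \ref{lem:defect} and Proposition \ref{prp:modes}. For a symbol $q$ supported where $\chi_j=1$, put
\[
L_j(q)=P_j'\Big(\Big(\frac{q\,\varphi_{jk}}{\Phi_jg_{jk}}\Big)_k\Big).
\]
Comparing supports, we see that $L_j(q)W_m=0$ for $m\ne j$. Thus $L_j(q)W$ is right-supported in $I_j$, and Lemma \ref{lem:calc} gives
\begin{equation}\label{eq:LW}
L_j(q)W\approx\Op(q).
\end{equation}

We first make \eqref{eq:LW} exact for a partition of unity. Let $u$ be a smooth function equal to $0$ on $(-\infty,-0.9]$ and to $1$ on $[0,\infty)$. Put $\zeta_m=u(x_m)-u(x_{m+1})$. Then $\chi_m=1$ on $\supp\zeta_m$, and $\sum_{m\le N}\zeta_m=1$ on $[0,t_N]$. The family $Q_m=L_m(\zeta_m)W-\zeta_m$ is negligible. Since $Q_m$ is right-supported in $I_m$, we have $Q_m\equiv Q_m(\zeta_{m-1}+\zeta_m+\zeta_{m+1})$.

Choose numbers $w_m\ge1+\|\zeta_m\|+\|L_m(\zeta_m)\|$ independent of $\epsilon$, and require that $\|Q_m\|(w_{m-1}+w_m+w_{m+1})\le1/2$. By the contraction principle, the system
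\[
\tilde L_m=L_m(\zeta_m)-Q_m(\tilde L_{m-1}+\tilde L_m+\tilde L_{m+1})
\]
has a solution in $\Alg$ with $\|\tilde L_m\|\le2w_m$. Let $O_m$ be the restriction of $\tilde L_mW-\zeta_m$ to $L^2(0,\infty)$. Then $O_m=-Q_m(O_{m-1}+O_m+O_{m+1})$. In operator norm, the finite number $\sup_m\|O_m\|/w_m$ is thus at most half of itself. Therefore
\begin{equation}\label{eq:inverse}
\tilde L_mW\equiv\zeta_m.
\end{equation}
In particular $W$ is injective on $L^2(0,t_\infty)$.

Now set
\[
C_j=\sum_{k,\pm}T_{n_{jk}}\psi L_{j\pm1}(e^\pm_{jk})=\sum_{k,k',\pm}T_{n_{jk}}\psi\Op(c^\pm_{jkk'})T_{-n_{j\pm1,k'}}.
\]
By Proposition \ref{prp:modes}, $\sum\|C_j\|<\infty$. The terms with the minus sign are absent for $j=j_0$, but $P_{j_0}(e^-_{j_0})\equiv0$. So Lemma \ref{lem:defect} and \eqref{eq:LW} give $E_j+C_jW\equiv E_j'$, where $E_j'$ is negligible, right-supported in $(-\infty,t_{j+3}]$ and left-supported in $[0,\infty)$.

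By \eqref{eq:inverse}, $E_j'\equiv E_j'\sum_{m\le j+3}\tilde L_mW$. We finally require that $\|E_j'\|\sum_{m\le j+3}w_m\le2^{-j}$. Then
\[
B=\sum_j\Big(C_j-E_j'\sum_{m\le j+3}\tilde L_m\Big)
\]
converges in $\Alg$ and has the stated properties.
\end{proof}

\subsection{Extinction}
From now on $\epsilon$, $W$ and $B$ are fixed as in Lemma \ref{lem:B}.

\begin{prp}\label{prp:ext}
Let $\beta$ be a finite positive measure on $F$ such that $\pi_\xi(\beta)W=BW$ for $\xi\in\Xi$. Let $(\mu_t)$ have generating functional
\[
X+\sum_lM_l(\delta_{\exp\epsilon_lY}-\delta_e)+\beta-\|\beta\|\delta_e.
\]
Then, for $\xi\in\Xi$ and $f\in L^2(0,\infty)$, the function $\pi_\xi(\mu_t)Wf$ is supported in $[0,\infty)$ for all $t$, and it vanishes for $t\ge1$.
\end{prp}
\begin{proof}
Put $W^N=\sum_{j<N}W_j$ and
\[
A_N=-\partial+\sum_{l\le N}M_l(J_l-1)+\pi_\xi(\beta),\qquad D_N=-\partial+\sum_{l\le N}M_l(J_l-1)\rho_l.
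\]
Both operators are bounded perturbations of $-\partial$. We have $\|e^{tA_N}\|\le e^{t\|\beta\|}$ and $\sum M_l\epsilon_l<\infty$. By Proposition \ref{prp:core} and the Trotter--Kato theorem, $e^{tA_N}\to e^{t\|\beta\|}\pi_\xi(\mu_t)$ strongly.

Each $J_l$ moves supports to the right. The perturbation series therefore shows that $e^{tD_N}$ maps $L^2(0,\infty)$ into $L^2(t,\infty)$. Moreover,
\[
\re\langle(J_l-1)\rho_lv,v\rangle\le\frac12\int\rho_l(s)\big(|v(s+\kappa\epsilon_l)|^2-|v(s)|^2\big)\,ds\le\epsilon_l\|\rho_l'\|_\infty\|v\|^2,
\]
so $\|e^{tD_N}\|\le e^t$ by \eqref{eq:standing}.

The operator $W^N$ preserves the Sobolev space $H^1(\RR)$, and on this space
\[
A_NW^N-W^ND_N=\sum_{j<N}E_j+\pi_\xi(\beta)W^N-\sum_{j<N}\sum_{l>N}M_l[J_l,W_j].
\]
By Lemma \ref{lem:B} and \eqref{eq:tail}, the restriction of the right-hand side to $L^2(0,\infty)$ tends to $0$ in norm. Duhamel's formula now gives
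\[
e^{t\|\beta\|}\pi_\xi(\mu_t)Wf=\lim_{N\to\infty}W^Ne^{tD_N}f.
\]
Since $W^N$ is left-supported in $[0,\infty)$ and right-supported in $[-1/2,1/2]$, both claims follow.
\end{proof}

To obtain two semigroups that agree for large times, we need a measure annihilated on both sides. It comes from combining the construction with its mirror image.

\begin{proof}[Proof of Theorem \ref{thm:neg} in case \textup{(ii)}]
Let $\mathcal Cf(s)=\overline{f(-s)}$ and $Q^\sharp=\mathcal CQ^*\mathcal C$. The map $\sharp$ is linear and weakly continuous, reverses products, and fixes $T_t$ and $J(r)$. Thus $\pi_\xi(x)^\sharp=\pi_\xi(\iota x)$, where $\iota$ is the anti-automorphism of $F$ fixing $X$ and $Y$. So $\sharp$ preserves $\Alg$. If $Q$ is left-supported in $[0,\infty)$, then $Q^\sharp$ is right-supported in $(-\infty,0]$. In particular $B^\sharp W=0$.

Let $\xi_0=(1,1,0)$. Take a nonzero $f\in C_c^\infty(0,t_\infty)$, regarded as a multiplication operator, and put $Q=Wf\in\Alg$. By Lemma \ref{lem:B}, $Q\ne0$ at $\xi_0$. Since $\pi_{\xi_0}$ is irreducible, there is $x\in F$ such that $Q\pi_\xi(x)Q^\sharp\ne0$ at $\xi_0$. Let $w\in M(F)$ represent this element of $\Alg$.

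Let $z$ be a Schwartz function on the centre with $\supp\hat z\subseteq\Lambda$ and $\hat z(1,1)\neq0$. Put
\[
\sigma=w*z+\bar w*\bar z.
\]
This measure is real, has total mass $0$, and satisfies $\pi_{\xi_0}(\sigma)\ne0$.

By Lemma \ref{lem:positive} there is a measure $\beta\ge|\sigma|$ that represents $B+B^\sharp$. Proposition \ref{prp:ext} applies to it; let $(\mu_t)$ be the resulting semigroup. The operators $e^{tA_N}$ are fixed by $\sharp$, hence so is $\pi_\xi(\mu_t)$. For $\xi\in\Xi$ and all $t\ge0$, the proposition therefore yields
\[
\pi_\xi(\mu_1)Q=0,\qquad Q^\sharp\pi_\xi(\mu_1)=0,\qquad Q^\sharp\pi_\xi(\mu_t)Q=0.
\]
All other irreducible representations annihilate $z$. Moreover $\mu_t$ is real and $z*\bar z=0$. It follows that
\begin{equation}\label{eq:final}
\mu_1*\sigma=\sigma*\mu_1=0,\qquad\sigma*\mu_t*\sigma=0\quad(t\ge0).
\end{equation}

The measure $\beta+\sigma$ is positive and has the same mass as $\beta$. Let $(\tilde\mu_t)$ be the semigroup obtained by using it in place of $\beta$. By \eqref{eq:final}, the perturbation series terminates:
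\[
\tilde\mu_t=\mu_t+\int_0^t\mu_{t-r}*\sigma*\mu_r\,dr.
\]
If $t\ge2$, then $r\ge1$ or $t-r\ge1$ throughout the integral, so $\tilde\mu_t=\mu_t$. The generators of the two semigroups in $\pi_{\xi_0}$ differ by $\pi_{\xi_0}(\sigma)\ne0$. Since $\pi_{\xi_0}$ has central character $(1,1)$, Lemma \ref{lem:models} transfers both conclusions to $G$.
\end{proof}

\section{Appendix: Estimates for the amplitudes}\label{s:app}

\begin{proof}[Proof of Proposition \ref{prp:modes}]
By \eqref{eq:adm}, $\Psi_j(t_j+b_{jk})$ differs from $\Psi_j(t_j)+10k$ by at most $10k_0\delta=10^{-3}/4$. By the choice of $k_0$, at each value of the parameters there is $k$ with $\varphi_{jk}=1$. So $\Phi_j\ge1$.

Suppose that $\varphi_{jk}\ne0$ and $s\in I_j$. Then $\Psi_j(s+b_{jk})$ is within $2\cdot10^{-3}$ of $x_j$ in $\TT$. Since $M_j/\omega_j=j^2$ and $|x_j|\le\pi+1$, for large $j$ we get
\begin{equation}\label{eq:logg}
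\big|\log|g_{jk}|-\log a_j+R_j(s-t_j)-j^2\sin x_j+r_{jk}\big|\le0.01j^2,
\end{equation}
for some function $r_{jk}$ such that
\[
0\le r_{jk}\le2M_{j+1}\int_{t_j}^s(1-\rho_{j+1})\le2(j+1)^2\max(0,x_{j+1}+1.1).
\]
We have $\log a_j\sim-\pi j^4/20$, while $R_j(s-t_j)$, $j^2\sin x_j$ and $r_{jk}$ are $O(j^3)$ on $I_j$. Hence $h_{jk}$ and $e^\pm_{jk}$ are $O(e^{-cj^4})$ for some $c>0$.

Now let $s\in I_j\cap I_{j+1}$, and suppose that $\varphi_{jk}\varphi_{j+1,k'}\ne0$. Put $y=x_{j+1}$, so that $x_j=\pi+y+O(1/j)$. Here $r_{j+1,k'}=0$, because $\rho_{j+2}=1$ up to $\max I_j$. By the definition of $a_j$,
\[
\log a_{j+1}-R_{j+1}(s-t_{j+1})-\log a_j+R_j(s-t_j)=-(j+1)^2y.
\]
Thus \eqref{eq:logg} gives
\[
\Big|\log\frac{|g_{j+1,k'}|}{|g_{jk}|}-j^2(2\sin y-y)-r_{jk}\Big|\le0.02j^2+O(j).
\]
The odd function $2\sin y-y$ is at least $0.66$ on $[0.9,1]$.

On $\supp\chi_j^+$ the variable $y$ is within $O(1/j)$ of $[0.9,1]$, and $r_{jk}\ge0$. Hence $|g_{jk}/g_{j+1,k'}|\le e^{-j^2/5}$ there for large $j$.

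On $\supp\chi_{j+1}^-$ we have $y\in[-1,-0.9]$ and $r_{jk}\le0.4(j+1)^2$. Since $-0.66+0.4+0.02<-1/5$, we get $|g_{j+1,k'}/g_{jk}|\le e^{-j^2/5}$ there for large $j$.

Finally, consider $\chi_j$, $\varphi_{jk}$, $1/\Phi_j$ and the exponent in \eqref{eq:g}. Their derivatives of each positive order grow at most polynomially in $j$. By Leibniz' rule, differentiating $h_{jk}$, $e^\pm_{jk}$ or $c^\pm_{jkk'}$ multiplies the above bounds only by polynomial factors. This gives the stated estimates.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.
\bibitem{BP} M. Barczy and G. Pap, \emph{Fourier transform of a Gaussian measure on the Heisenberg group}, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006), 607--633.
\bibitem{BT} C. Bardos and L. Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973), 10--25.
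\bibitem{BF} T. B\'enard and J. Frisch, \emph{Classification of Choquet--Deny Lie groups}, preprint (2026), arXiv:2609.11731.
\bibitem{BM} Q. L. Burrell and M. McCrudden, \emph{Infinitely divisible distributions on connected nilpotent Lie groups}, J. London Math. Soc. (2) 7 (1974), 584--588.
\bibitem{Di} J. Dixmier, \emph{Sur les repr\'esentations unitaires des groupes de Lie nilpotents. III}, Canad. J. Math. 10 (1958), 321--348.
\bibitem{Du} M. Duflo, \emph{Repr\'esentations de semi-groupes de mesures sur un groupe localement compact}, Ann. Inst. Fourier 28 (1978), no. 3, 225--249.
\bibitem{Fo} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.
\bibitem{Ga} \L. Garncarek, \emph{The problem of zero divisors in convolution algebras of supersolvable Lie groups}, J. Lie Theory 23 (2013), 119--125.
\bibitem{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.
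\bibitem{HS} W. Hazod and E. Siebert, \emph{Stable Probability Measures on Euclidean Spaces and on Locally Compact Groups}, Kluwer, 2001.
\bibitem{Hu} G. A. Hunt, \emph{Semi-groups of measures on Lie groups}, Trans. Amer. Math. Soc. 81 (1956), 264--293.
\bibitem{Je} J. W. Jenkins, \emph{Growth of connected locally compact groups}, J. Funct. Anal. 12 (1973), 113--127.
\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974), 105--117.
\bibitem{Ne} D. Neuenschwander, \emph{Uniqueness of embedding into a Gaussian semigroup and a Poisson semigroup with determinate jump law on a simply connected nilpotent Lie group}, J. Theoret. Probab. 21 (2008), doi:10.1007/s10959-008-0175-5.
\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963), 95--100.
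\bibitem{Se} I. E. Segal, \emph{Hypermaximality of certain operators on Lie groups}, Proc. Amer. Math. Soc. 3 (1952), 13--15.
\bibitem{Si} E. Siebert, \emph{Fourier analysis and limit theorems for convolution semigroups on a locally compact group}, Adv. in Math. 39 (1981), 111--154.
\end{thebibliography}

\end{document}
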